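\documentclass[11pt]{article}
\usepackage[margin=.9in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools,amsthm,amssymb}
\usepackage{booktabs,tikz}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}
\setlist{itemsep=1pt,topsep=3pt}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\LL}{\mathcal L}
\newcommand{\XB}{\mathsf{XB}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\br}[1]{\langle #1\rangle}
\numberwithin{equation}{section}

\title{Truncated Chromatic Symmetric Functions of Trees:\\ Small Collisions}
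\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Stanley's tree conjecture says that the chromatic symmetric function
determines a tree. We refute two stronger statements, in which only part of
the power-sum expansion is kept.

Let $\Phi(m)$ be the least number of vertices of two non-isomorphic trees whose
coefficients agree on all partitions with at most $m+1$ parts. Aliste-Prieto,
de Mier and Zamora gave an exponential upper bound for $\Phi(m)$ and
conjectured that it is exact, which would imply Stanley's conjecture. We prove
by an explicit construction that $\Phi(m)<\frac{27}{40}(m+2)^2$. Their
conjecture, known for $2\le m\le4$, is therefore false for every $m\ge5$. We
also give two non-isomorphic trees on thirty-three vertices whose coefficients
agree on all partitions with parts at most three, and trees on $O(m^2)$
vertices for which both truncations agree.

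The proofs are phrased in terms of the loopy contraction of Kirillov, Nenashev, Shapiro and
Vaintrob, which replaces a pendant tree by a linear combination of bouquets of
loops.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

The chromatic symmetric function $X_G$ was introduced by Stanley~\cite{Sta},
who asked whether it separates non-isomorphic trees. For a tree $T$ on $n$
vertices and a partition $\lambda$ of $n$, let $\theta_\lambda(T)$ count the
sets $F\subseteq E(T)$ such that the components of $(V(T),F)$ have sizes
$\lambda_1\ge\lambda_2\ge\cdots$. With $\ell(\lambda)$ denoting the number of
parts, Stanley's power-sum formula reads
\begin{equation}\label{eq:powersum}
  X_T=\sum_{\lambda\vdash n}(-1)^{n-\ell(\lambda)}\theta_\lambda(T)\,p_\lambda .
\end{equation}
The same numbers are the coefficients of the $U$-polynomial of Noble and
Welsh~\cite{NW}. A positive answer, usually called Stanley's tree conjecture,
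is known for spiders~\cite{MMW}, caterpillars~\cite{LS}, trees of diameter at
most five~\cite{GOT}, and trees with at most twenty-nine vertices~\cite{HJ}.
See~\cite{OT,Zeng} for recent work. In the computed range, a small part
of~\eqref{eq:powersum} already separates trees. There are two natural ways to
select such a part.

\begin{definition}\label{def:truncations}
Let $T$ and $T'$ be trees with the same number of vertices.
\begin{enumerate}[(i)]
\item They have the same \emph{restricted $U$-polynomial} $U_m$ if
$\theta_\lambda(T)=\theta_\lambda(T')$ whenever $\ell(\lambda)\le m+1$. The
least number of vertices of a non-isomorphic pair with this property is denoted
by $\Phi(m)$.
\item They have the same \emph{$k$-truncation} if
$\theta_\lambda(T)=\theta_\lambda(T')$ whenever $\lambda_1\le k$.
\end{enumerate}
\end{definition}

A counterexample to Stanley's conjecture would make $\Phi$ bounded, and in the
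absence of one $\Phi(m)>m+1$. So the conjecture holds if and only if
$\Phi(m)\to\infty$. Aliste-Prieto, de Mier and Zamora proved that $\Phi(m)$ is
finite, using the Prouhet--Tarry--Escott problem~\cite{ADZ1}. They later gave
explicit trees showing that $\Phi(m)\le\varphi(m)$ for $m\ge2$, where
\begin{equation}\label{eq:adz}
  \varphi(m)=
  \begin{cases}
    6\cdot2^{m/2}-2,& m\text{ even},\\
    9\cdot2^{(m-1)/2}-2,& m\text{ odd};
  \end{cases}
\end{equation}
see~\cite{ADZ2}. The first three values, $10$, $16$ and $22$, are exact by the
computations of Smith, Smith and Tian~\cite{SST}. It is conjectured
in~\cite{ADZ2} that $\Phi(m)=\varphi(m)$ in general. A tree on $n$ vertices
would then be determined by the partitions with $O(\log n)$ parts.

In Section~\ref{sec:restricted} we prove that
\begin{equation}\label{eq:main}
  \Phi(m)<\tfrac{27}{40}(m+2)^2\qquad(m\ge2).
\end{equation}
This disproves the conjecture in all of its remaining cases $m\ge5$, beginning
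with $\Phi(5)\le32<34$. It also shows that a proof of Stanley's conjecture has
to use partitions with at least about $1.2\sqrt n$ parts.

The $k$-truncations appear in the work of Heil and Ji~\cite{HJ} on comparing
trees by computer. The $2$-truncation is the matching polynomial, which fails
to determine almost every tree~\cite{Sch}. Their work raises the question
whether the $3$-truncation is a complete invariant. In Section~\ref{sec:small}
we answer it negatively with a pair on thirty-three vertices. We then construct
non-isomorphic trees on at most $6(m+2)^2$ vertices with
\[
  \theta_\lambda(T)=\theta_\lambda(T')
  \quad\text{whenever}\quad \ell(\lambda)\le m+1\ \text{ or }\ \lambda_1\le3 .
\]
These results do not decide Stanley's conjecture itself.

We phrase our proofs in terms of the loopy contraction studied by Kirillov, Nenashev, Shapiro and
Vaintrob~\cite{KNSV}, under which a contracted edge survives as a loop. They
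prove a four-term relation by observing that two different graphs have the same
loopy contraction, so that its contribution cancels. A similar cancellation occurs here
for two adjacent edges at once. The terms that remain factor as a product of two
determinants, and consequently the orders of agreement of two pairs of trees
add. The construction in~\cite{ADZ2} uses a one-edge form of this identity,
once, at its last step. The two-edge form keeps the root and can therefore be
iterated. For the $3$-truncation we combine the same calculus with the
pseudosimilar vertices of Harary and Palmer~\cite{HP}.

Sections~\ref{sec:pointed} and~\ref{sec:exchange} set up the calculus and prove
the exchange identities. Sections~\ref{sec:restricted} and~\ref{sec:small}
treat the two truncations. Section~\ref{sec:cycles} shows that two long even
cycles are enough to make the cancellation exact, and Section~\ref{sec:outlook}
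lists open problems. The proofs use no computer calculations.

\paragraph{Conventions and notation.}
Trees and forests have no loops unless they are called \emph{looped}. A
\emph{pointed tree} is a tree with a root, and isomorphisms of pointed trees
preserve the root. The one-vertex pointed tree is $\bullet$. We use three
operations on pointed trees.
\begin{itemize}
\item The product $AB$ is obtained from disjoint copies of $A$ and $B$ by
identifying their roots.
\item The pointed tree $A^+$ is obtained by joining a new root to the root of
$A$. We put $E=\bullet^+$.
\item The unpointed tree $[A_1,\ldots,A_r]$ is obtained from disjoint copies of
$A_1,\ldots,A_r$ by joining each two consecutive roots with an edge.
\end{itemize}
The \emph{branches} of $A$ are the components left by deleting the root, each
pointed at its former neighbor of the root. A pointed tree is determined by its
multiset of branches, and a product takes the union of these multisets. Hence
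\begin{equation}\label{eq:cancel}
  AC\cong BC\quad\Longrightarrow\quad A\cong B .
\end{equation}
A tree on $n$ vertices has at most one edge whose deletion leaves two
components of size $n/2$. We call it the \emph{central edge}. It also has at
most one vertex whose deletion leaves only components of size less than $n/2$.
We call it the \emph{central vertex}.

\section{The pointed loopy polynomial of a tree}\label{sec:pointed}

\subsection{Pendant trees as combinations of loops}

Put $\Lambda=\ZZ[x_0,x_1,\ldots]$. Let $G$ be a looped forest and $F$ a set of
its non-loop edges. The \emph{index} $\iota(K)$ of a component $K$ of
$(V(G),F)$ is $|V(K)|-1$ plus the number of loops of $G$ at vertices of $K$.

\begin{definition}\label{def:loopy}
For a looped forest $G$, and for a looped tree $A$ with root $\rho$, put
\[
  \LL_G=\sum_F\prod_K x_{\iota(K)}\in\Lambda,
  \qquad
  R_A=\sum_F y^{\iota(K_\rho)}\prod_{K\ne K_\rho}x_{\iota(K)}\in\Lambda[y].
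\]
Here $F$ runs over all sets of non-loop edges, $K$ runs over the resulting
components, and $K_\rho$ is the component containing $\rho$.
\end{definition}

These are the loopy polynomial and the pointed loopy polynomial of~\cite{KNSV},
taken at $t=1$ and $y_i=y^i$. Without loops, $yR_A$ is the rooted
$U$-polynomial of~\cite{ADZ2} in different variables. For a tree $T$,
\begin{equation}\label{eq:theta}
  \LL_T=\sum_\lambda\theta_\lambda(T)\prod_i x_{\lambda_i-1}.
\end{equation}

A single vertex with $i$ loops has pointed polynomial $y^i$, so $R_A$ expresses
$A$ as a $\Lambda$-linear combination of bouquets of loops. Let
\[
  \br{\,\cdot\,}:\Lambda[y]\longrightarrow\Lambda,\qquad \br{y^i}=x_i\quad(i\ge0),
\]
be the $\Lambda$-linear map that forgets the root. It is not multiplicative.

\begin{proposition}[Gluing and contraction]\label{prop:rules}
Let $A,B$ be pointed trees, let $\rho$ be the root of $A$, and put $a=R_A$,
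$b=R_B$. Then
\begin{enumerate}[(1)]
\item $\LL_A=\br a$ and $\LL_{A-\rho}=a|_{y=0}$;
\item $R_{AB}=ab$;
\item $R_{A^+}=ya+\br a$;
\item $\LL_{[A,B]}=\br{yab}+\br a\br b$.
\end{enumerate}
\end{proposition}

\begin{proof}
The first formula in~(1) is immediate. The second holds because
$\iota(K_\rho)=0$ exactly when $F$ has no edge at $\rho$.

For~(2), an edge set of $AB$ is a pair of edge sets, one in each factor. The
two root components are glued at one vertex, so their indices add. The other
components do not change.

For~(3), let $e$ be the new edge. The sets omitting $e$ leave the new root
isolated and contribute $\LL_A=\br a$. For the sets containing $e$, identify
the ends of $e$ and keep $e$ as a loop. The root component loses one vertex and
gains one loop, so its index is unchanged. These sets therefore contribute the
pointed polynomial of $A$ with a loop at its root, which is $ya$.

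Finally, $[A,B]$ is the tree underlying $AB^+$. By (1)--(3), its loopy
polynomial is $\br{a(yb+\br b)}$, and~(4) follows from $\Lambda$-linearity.
\end{proof}

\subsection{The order of agreement}

Let $z$ be a second variable. For $f\in\Lambda[y,z]$, let $\ord f$ be the least
total degree in $x_0,x_1,\ldots$ of a monomial of $f$, where every $x_i$ has
degree one. Put $\ord0=\infty$. Let
$\br{\,\cdot\,}_z:\Lambda[y,z]\to\Lambda[y]$ be the $\Lambda[y]$-linear map
with $\br{z^i}_z=x_i$. Each bracket adds one factor $x_i$ to every monomial.
Thus
\begin{equation}\label{eq:ord}
  \ord(fg)\ge\ord f+\ord g,\qquad
  \ord\br f_z\ge\ord f+1,\qquad
  \ord\br h\ge\ord h+1
\end{equation}
for $f,g\in\Lambda[y,z]$ and $h\in\Lambda[y]$. By~\eqref{eq:theta}, two trees
of the same size satisfy
\begin{equation}\label{eq:criterion}
  T\text{ and }T'\text{ have the same }U_m
  \quad\Longleftrightarrow\quad \ord(\LL_T-\LL_{T'})\ge m+2 .
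\end{equation}

\section{The exchange identities}\label{sec:exchange}

\subsection{Cancelling the loopy contraction}

For $a,b\in\Lambda[y]$ put $a\wedge b=a(y)b(z)-b(y)a(z)$. Since
$a\wedge b=(a-b)\wedge b$, we have
\begin{equation}\label{eq:wedge}
  \ord(a\wedge b)\ge\ord(a-b).
\end{equation}

\begin{theorem}[Exchange identities]\label{thm:exchange}
Let $A,B,C,D$ be pointed trees with pointed polynomials $a,b,c,d$, and put
$W=(a\wedge b)(c\wedge d)$. Then
\begin{align}
  R_{AB^+}-R_{BA^+}&=\br{a\wedge b}_z,\label{eq:ex1}\\
  \LL_{[AC,BD]}-\LL_{[AD,BC]}&=\tfrac12\br{\br W_z},\label{eq:ex2}\\
  R_{(AC)^+(BD)^+}-R_{(AD)^+(BC)^+}&=y\br W_z+\tfrac12\br{\br W_z}.\label{eq:ex3}
\end{align}
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:rules}, $R_{AB^+}=yab+a\br b$ and
$R_{BA^+}=yab+b\br a$. Subtracting gives~\eqref{eq:ex1}.

Expanding the product $W$ gives
\begin{equation}\label{eq:W1}
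  \br W_z=ac\br{bd}+bd\br{ac}-ad\br{bc}-bc\br{ad},
\end{equation}
and a second bracket gives
\begin{equation}\label{eq:W2}
  \tfrac12\br{\br W_z}=\br{ac}\br{bd}-\br{ad}\br{bc}.
\end{equation}
By Proposition~\ref{prop:rules}(4), both trees in~\eqref{eq:ex2} have the
contraction term $\br{yabcd}$. The difference of their deletion terms is the
right-hand side of~\eqref{eq:W2}.

For~\eqref{eq:ex3}, we have
\begin{align*}
  R_{(AC)^+(BD)^+}&=y^2abcd+y\bigl(ac\br{bd}+bd\br{ac}\bigr)+\br{ac}\br{bd},\\
  R_{(AD)^+(BC)^+}&=y^2abcd+y\bigl(ad\br{bc}+bc\br{ad}\bigr)+\br{ad}\br{bc}.
\end{align*}
The term $y^2abcd$, in which both edges at the root have become loops, cancels.
Now apply~\eqref{eq:W1} and~\eqref{eq:W2}.
\end{proof}

\subsection{Combining pairs of pointed trees}

\begin{definition}\label{def:pair}
An \emph{$(i,s)$-pair} consists of two non-isomorphic pointed trees $A,B$, each
on $s$ vertices, with $\ord(R_A-R_B)\ge i$.
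\end{definition}

\begin{example}\label{ex:seed}
The two rootings of the three-vertex path are $A_1=EE$ and $B_1=E^+$. Since
$R_E=y+x_0$, we have
\[
  R_{A_1}-R_{B_1}=(y+x_0)^2-\bigl(y(y+x_0)+x_1+x_0^2\bigr)=x_0y-x_1 .
\]
So $(A_1,B_1)$ is a $(1,3)$-pair.
\end{example}

\begin{proposition}[Combining pairs]\label{prop:combine}
Let $(A,B)$ be an $(i,s)$-pair and $(C,D)$ a $(j,s')$-pair.
\begin{enumerate}[(1)]
\item The pointed trees $AB^+$ and $BA^+$ form an $(i+1,2s)$-pair.
\item The trees $[AC,BD]$ and $[AD,BC]$ have $2s+2s'-2$ vertices, are
non-isomorphic, and have the same $U_{i+j}$.
\item The pointed trees $(AC)^+(BD)^+$ and $(AD)^+(BC)^+$ form an
$(i+j+1,\,2s+2s'-1)$-pair.
\end{enumerate}
\end{proposition}

\begin{proof}
Each of $AC$, $BD$, $AD$ and $BC$ has $s+s'-1$ vertices, and the vertex counts
follow. By~\eqref{eq:ord} and~\eqref{eq:wedge}, $\ord W\ge i+j$. The right-hand
sides of \eqref{eq:ex1}, \eqref{eq:ex2} and~\eqref{eq:ex3} therefore have
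orders at least $i+1$, $i+j+2$ and $i+j+1$. Together
with~\eqref{eq:criterion}, this proves everything except non-isomorphism.

In~(1), the only branch with $s$ vertices is $B$ in the first tree and $A$ in
the second. In~(2), the edge joining the two roots is the central edge of each
tree, so an isomorphism would carry the pointed half $AC$ to $AD$ or to $BC$.
In~(3), an isomorphism would likewise carry the branch $AC$ to $AD$ or to $BC$.
By~\eqref{eq:cancel}, this forces $C\cong D$ or $A\cong B$, a contradiction.
\end{proof}

\begin{remark}\label{rem:adz-steps}
Example~\ref{ex:seed} and operations (1) and~(2) are the ingredients
of~\cite{ADZ2}. Iterating~(1) and finishing with~(2) gives the
bound~\eqref{eq:adz}. The additional operation is~(3). Applied to two copies of
one pair, it doubles the order at the cost of a factor of four in size. Two
applications of~(1) have about the same cost and add only two to the order.
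\end{remark}

\section{Trees with the same restricted \texorpdfstring{$U$}{U}-polynomial}
\label{sec:restricted}

\subsection{A pair on thirty-two vertices}

\begin{example}\label{ex:32}
Start with the pair $(A_1,B_1)$ of Example~\ref{ex:seed} and put
\[
  A_2=A_1B_1^+,\quad B_2=B_1A_1^+,\qquad
  A_3=(A_1A_1)^+(B_1B_1)^+,\quad B_3=(A_1B_1)^+(A_1B_1)^+ .
\]
By parts (1) and~(3) of Proposition~\ref{prop:combine}, $(A_2,B_2)$ is a
$(2,6)$-pair and $(A_3,B_3)$ is a $(3,11)$-pair. By part~(2), the trees
\[
  [A_2A_3,\ B_2B_3]\qquad\text{and}\qquad[A_2B_3,\ B_2A_3]
\]
are non-isomorphic, have $32$ vertices, and have the same $U_5$. The
conjectured minimum is $\varphi(5)=34$.
\end{example}

\subsection{The quadratic bound}

Define integers $s_k$ for $k\ge2$ by
\begin{equation}\label{eq:recursion}
  s_2=3,\qquad s_3=6,\qquad
  s_k=2s_{\lfloor k/2\rfloor}+2s_{\lceil k/2\rceil}-1\quad(k\ge4).
\end{equation}

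\begin{lemma}\label{lem:sizes}
For every $k\ge2$ there is a $(k-1,s_k)$-pair, and
$s_k\le\frac{27}{40}k^2+\frac13$.
\end{lemma}

\begin{proof}
For $k=2,3$ take $(A_1,B_1)$ and $(A_2,B_2)$. For $k\ge4$, apply
Proposition~\ref{prop:combine}(3) to the pairs already constructed for
$\lfloor k/2\rfloor$ and $\lceil k/2\rceil$. The new pair has $s_k$ vertices
and order at least $(\lfloor k/2\rfloor-1)+(\lceil k/2\rceil-1)+1=k-1$.

For the estimate, let $f$ be the function on $[2,\infty)$ that is affine
between consecutive integers and satisfies $f(k)=s_k-\frac13$. For an integer
$k\ge4$, the recursion~\eqref{eq:recursion} says that
\[
  f(k)=2f(\lfloor k/2\rfloor)+2f(\lceil k/2\rceil)=4f(k/2).
\]
Both $f(\xi)$ and $4f(\xi/2)$ are affine on each interval $[k,k+1]$, so they
agree for all real $\xi\ge4$. It is thus enough to prove
$f(\xi)\le\frac{27}{40}\xi^2$ on $[2,4]$.

On $[2,3]$ we have $f(\xi)=3\xi-\frac{10}3$, and
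$\frac{27}{40}\xi^2-f(\xi)=\frac{27}{40}\bigl(\xi-\frac{20}9\bigr)^2$. On
$[3,4]$ we have $f(\xi)=5\xi-\frac{28}3$, and the quadratic
$\frac{27}{40}\xi^2-f(\xi)$ has discriminant $25-\frac{126}5<0$.
\end{proof}

\begin{theorem}[Collisions of quadratic size]\label{thm:quadratic}
Let $m\ge2$. For every $n\ge s_{m+2}-1$ there are two non-isomorphic trees on
$n$ vertices with the same $U_m$. In particular,
\[
  \Phi(m)\le s_{m+2}-1<\tfrac{27}{40}(m+2)^2 .
\]
\end{theorem}

\begin{proof}
Put $k=m+2$. Let $(A,B)$ and $(C,D)$ be the pairs given by
Lemma~\ref{lem:sizes} for $\lfloor k/2\rfloor$ and $\lceil k/2\rceil$. Their
parameters $i=\lfloor k/2\rfloor-1$ and $j=\lceil k/2\rceil-1$ satisfy $i+j=m$.
Attach $r\ge0$ new leaves to the roots of both $C$ and $D$. This multiplies
$R_C-R_D$ by $(y+x_0)^r$, and by~\eqref{eq:cancel} the two pointed trees remain
non-isomorphic.

Proposition~\ref{prop:combine}(2) now gives the required trees for
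$n=s_k-1+2r$. For $n=s_k+2r$, forget the roots of the two trees in
Proposition~\ref{prop:combine}(3). By~\eqref{eq:ord}, the difference of their
loopy polynomials has order at least $m+2$. They are still non-isomorphic,
because the root of each is its central vertex. The last inequality in the
statement follows from Lemma~\ref{lem:sizes}.
\end{proof}

\begin{corollary}[The conjecture of Aliste-Prieto, de Mier and Zamora]
\label{cor:adz}
For every $m\ge5$ we have $\Phi(m)<\varphi(m)$.
\end{corollary}

\begin{proof}
The quantity $\frac{27}{40}(m+2)^2$ equals $33.075<\varphi(5)=34$ at $m=5$ and
$43.2<\varphi(6)=46$ at $m=6$. For $m\ge5$, replacing $m$ by $m+2$ multiplies
it by at most $(9/7)^2<2$, whereas $\varphi(m+2)=2\varphi(m)+2$.
\end{proof}

The two bounds compare as follows. They coincide in the three cases where
$\Phi(m)$ has been computed.

\begin{center}
\begin{tabular}{lrrrrrrrrrr}
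\toprule
$m$ & 2&3&4&5&6&7&8&9&10&20\\
\midrule
$\varphi(m)$ &10&16&22&34&46&70&94&142&190&6142\\
$s_{m+2}-1$ &10&16&22&32&42&54&66&78&90&314\\
\bottomrule
\end{tabular}
\end{center}

\begin{remark}[Comparison with the Prouhet--Tarry--Escott trees]\label{rem:pte}
The construction of~\cite{ADZ1} starts with two different multisets of $N$
integers in $[0,\alpha]$ having equal power sums in degrees $1,\ldots,m-1$. It
produces trees on $(3\alpha+1)N+1$ vertices with the same $U_m$. The classical
pigeonhole argument, applied to subsets of $\{0,\ldots,\alpha\}$, supplies such
multisets with $N,\alpha=O(m^2\log m)$. This gives a non-constructive bound
$\Phi(m)=O(m^4\log^2m)$, which already contradicts the conjecture for large
$m$. We are not aware that this consequence has been recorded.

That construction cannot reach~\eqref{eq:main}, whatever multisets are used.
Newton's identities force $N\ge m$. The difference of the generating
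polynomials of the two multisets has a zero of order $m$ at $1$, which forces
$\alpha\ge m$. The trees therefore have more than $3m^2$ vertices.
\end{remark}

\section{Partitions with small parts}\label{sec:small}

By~\eqref{eq:theta}, two trees of the same size have the same $3$-truncation
exactly when the difference of their loopy polynomials lies in the ideal
$(x_3,x_4,\ldots)$. This ideal contains $\br{y^3h}$ for every
$h\in\Lambda[y]$. So we look for two trees whose difference carries three loops
at one vertex.

\subsection{Swapping two pendant trees}

Let $G$ be a tree with distinct vertices $u,v$. Write $G(A,B)$ for the tree
obtained by identifying the root of $A$ with $u$ and the root of $B$ with $v$.

\begin{lemma}[Swap identity]\label{lem:swap}
Let $a=R_A$ and $b=R_B$. Let $g$ be the pointed polynomial of $G(\bullet,B)$
with root $u$, and $g'$ that of $G(B,\bullet)$ with root $v$. Then
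\[
  \LL_{G(A,B)}-\LL_{G(B,A)}=\br{(a-b)(g-g')}.
\]
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:rules}, $\LL_{G(A,B)}=\br{ag}$ and
$\LL_{G(B,A)}=\br{ag'}$. The terms $\br{bg}$ and $\br{bg'}$ both equal
$\LL_{G(B,B)}$, so they cancel.
\end{proof}

\begin{lemma}\label{lem:two-loops}
Let $r,r'$ be vertices of a tree $S$ with $S-r\cong S-r'$, and put $A=(S,r)^+$
and $B=(S,r')^+$. Then $y^2$ divides $R_A-R_B$.
\end{lemma}

\begin{proof}
In Proposition~\ref{prop:rules}(3), both deletion terms equal $\LL_S$. Hence
$R_A-R_B=y\bigl(R_{(S,r)}-R_{(S,r')}\bigr)$. At $y=0$ the second factor becomes
$\LL_{S-r}-\LL_{S-r'}=0$.
\end{proof}

\begin{proposition}\label{prop:three}
Let $A,B$ be as in Lemma~\ref{lem:two-loops}, and let $C,D$ be arbitrary
pointed trees. Then the trees
\begin{equation}\label{eq:chains}
  T=[C,D,A,C,D,B,C,D],\qquad T'=[C,D,B,C,D,A,C,D]
\end{equation}
have the same $3$-truncation.
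\end{proposition}

\begin{proof}
Let $G=[C,D,\bullet,C,D,\bullet,C,D]$, and let $u,v$ be the third and sixth
roots. Then $T=G(A,B)$ and $T'=G(B,A)$. Moreover,
\begin{equation}\label{eq:shift}
  G(\bullet,B)-u\ \cong\ [C,D]\sqcup[C,D,B,C,D]\ \cong\ G(B,\bullet)-v .
\end{equation}
In the notation of Lemma~\ref{lem:swap}, Proposition~\ref{prop:rules}(1) shows
that $y$ divides $g-g'$. By Lemma~\ref{lem:two-loops}, $y^2$ divides $a-b$.
Therefore $\LL_T-\LL_{T'}=\br{y^3h}$ for some $h\in\Lambda[y]$.
\end{proof}

The trees in~\eqref{eq:chains} differ by reversing the order of two connectors
while the blocks $[C,D]$ keep their direction. The same pattern produces the
equalities of ribbon Schur functions found by Billera, Thomas and van
Willigenburg~\cite{BTW}.

\subsection{A pair on thirty-three vertices}

From now on $S$ is the path $1,2,\ldots,9$ with one new leaf at each of the
vertices $5$ and $8$. This is the eleven-vertex example of pseudosimilarity due
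to Harary and Palmer~\cite{HP}. It is the tree $G$ of the preceding proof for
$C=E$ and $D=\bullet$, with $u=4$ and $v=7$. Taking $B=\bullet$
in~\eqref{eq:shift} gives $S-4\cong S-7$. The greatest distance from vertex $4$
is five, and the greatest distance from vertex $7$ is six. Hence
\begin{equation}\label{eq:AB}
  A=(S,4)^+\qquad\text{and}\qquad B=(S,7)^+
\end{equation}
are non-isomorphic pointed trees on twelve vertices to which
Lemma~\ref{lem:two-loops} applies.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.62]
\foreach \sh in {0,11}{
  \begin{scope}[xshift=\sh cm]
  \foreach \yy in {-1.4,0,1.4}{
    \draw (1,\yy)--(9,\yy);
    \foreach \xx in {1,...,9}{\fill (\xx,\yy) circle (2.6pt);}
    \foreach \xx in {5,8}{\draw (\xx,\yy)--(\xx,\yy-.45);
                          \fill (\xx,\yy-.45) circle (2.6pt);}
  }
  \foreach \xx in {1,...,9}{\node at (\xx,1.9) {\scriptsize $\xx$};}
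  \end{scope}}
\draw[very thick] (4,0)--(4,1.4) (7,0)--(7,-1.4);
\draw[very thick] (15,0)--(18,1.4) (18,0)--(15,-1.4);
\node at (5,-2.7) {$T$};
\node at (16,-2.7) {$T'$};
\end{tikzpicture}
\caption{Two trees with the same $3$-truncation. Each row is a copy of $S$.}
\label{fig:33}
\end{figure}

\begin{theorem}[Failure of the $3$-truncation]\label{thm:33}
The trees $T,T'$ in Figure~\ref{fig:33} have thirty-three vertices and maximum
degree three. They are non-isomorphic, and
$\theta_\lambda(T)=\theta_\lambda(T')$ for every partition $\lambda$ with parts
at most three.
\end{theorem}

\begin{proof}
These are the trees~\eqref{eq:chains} with $C=E$, $D=\bullet$, and $A,B$ as
in~\eqref{eq:AB}. Proposition~\ref{prop:three} gives the equality of
coefficients.

In both trees, deleting vertex $5$ of the middle row leaves components of sizes
$1$, $15$ and $16$, so it is the central vertex. Consider the greatest distance
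from it to a vertex of the component of size $15$. This distance is $2+5=7$ in
$T$ and $2+6=8$ in $T'$. Hence $T\not\cong T'$.
\end{proof}

\subsection{Both truncations at once}

\begin{theorem}[Simultaneous collisions]\label{thm:both}
For every $m\ge2$ there are non-isomorphic trees on at most $6(m+2)^2$ vertices
with the same $U_m$ and the same $3$-truncation.
\end{theorem}

\begin{proof}
Put $s=s_{m+2}$. In~\eqref{eq:chains}, let $(C,D)$ be an $(m+1,s)$-pair and let
$A,B$ be as in~\eqref{eq:AB}. By Lemma~\ref{lem:sizes}, the number of vertices
is
\[
  6s+24\le\tfrac{81}{20}(m+2)^2+26\le6(m+2)^2 .
\]
The $3$-truncations agree by Proposition~\ref{prop:three}.

Replace the three copies of $D$ in $T$ by $C$, one at a time, and do the same
in $T'$. Each replacement changes the loopy polynomial by $\br{(R_C-R_D)h}$,
where $h$ is the pointed polynomial of the rest of the tree. This change has
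order at least $m+2$. The resulting trees
\[
  [C,C,A,C,C,B,C,C]\qquad\text{and}\qquad[C,C,B,C,C,A,C,C]
\]
are mirror images, so they have the same loopy polynomial. Thus
$\ord(\LL_T-\LL_{T'})\ge m+2$, and the trees have the same $U_m$.

In both $T$ and $T'$, the central edge joins the fourth and fifth roots. The
pointed halves of $T$ are
\[
  C\,\bigl(A\,(DC^+)^+\bigr)^+\qquad\text{and}\qquad D\,\bigl(B\,(CD^+)^+\bigr)^+,
\]
and those of $T'$ are obtained by interchanging $A$ and $B$. Each half has a
unique largest branch, of size $2s+12$. Removing it leaves $C$ in a left half
and $D$ in a right half. Since $C\not\cong D$, an isomorphism $T\to T'$ must
match the left halves. Comparing their largest branches gives
$A(DC^+)^+\cong B(DC^+)^+$. Then $A\cong B$ by~\eqref{eq:cancel}, a
contradiction.
\end{proof}

\section{Exact collisions with two cycles}\label{sec:cycles}

The difference~\eqref{eq:W2} vanishes if $A\cong B$ and $AC\cong BC$ as
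unpointed graphs and $D=\bullet$. Once cycles are allowed, these conditions can
be met by non-isomorphic pointed graphs. We state the result for Stanley's
Tutte symmetric function~\cite{Sta2},
\[
  \XB_G=\sum_{F\subseteq E(G)}q^{|F|}p_{\lambda(F)},
\]
where $\lambda(F)$ lists the component sizes of $(V(G),F)$. Setting $q=-1$
gives $X_G$. Our operations on pointed trees extend to connected pointed
graphs.

\begin{proposition}[Bipartite collisions of large girth]\label{prop:bipartite}
For every even $g\ge4$ there are non-isomorphic connected bipartite graphs
$G,G'$ on $6g+15$ vertices with $\XB_G=\XB_{G'}$. Each has exactly two cycles,
both of length $3g$.
\end{proposition}

\begin{proof}
Take the cycle on $\ZZ/3g\ZZ$. Attach a leaf at $0$, and a path with two edges
at each of $1$, $g+1$ and $2g+1$. Call the resulting graph $H$, and put
$A=(H,g)$ and $B=(H,2g)$.

An automorphism of $H$ fixes $0$, the only cycle vertex adjacent to a leaf. It
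then fixes $1$, the only neighbor of $0$ of degree three, and hence every
vertex of the cycle. So $A\not\cong B$ as pointed graphs. On the other hand,
rotation by $2g$ is an isomorphism between the unpointed graphs $AE$ and $BE$.

Let $G=[AE,B]$ and $G'=[A,BE]$, and let $e$ be the edge joining the roots. Then
$G-e\cong G'-e$, so the edge sets omitting $e$ contribute equally to $\XB_G$
and $\XB_{G'}$. The graph $G'$ arises from $G$ by moving one pendant edge from
one end of $e$ to the other. For an edge set containing $e$, this move changes
neither its cardinality nor its component sizes. Hence $\XB_G=\XB_{G'}$.

In either graph, $e$ is the only bridge that separates the two cycles. Its
smaller side, pointed at the end of $e$, is $B$ in $G$ and $A$ in $G'$.
Therefore $G\not\cong G'$.
\end{proof}

\begin{remark}\label{rem:acsz}
Matching both the deletion and the weighted contraction of an edge is the
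method of Aliste-Prieto, Crew, Spirkl and Zamora~\cite{ACSZ}, who obtained
collisions of arbitrarily large girth. Unicyclic collisions containing a
triangle were constructed by Orellana and Scott~\cite{OS}, and small unicyclic
graphs are examined by computer in~\cite{BJL}. The point of
Proposition~\ref{prop:bipartite} is that large girth, bipartiteness and
cyclomatic number two can be required together.
\end{remark}

\section{Outlook}\label{sec:outlook}

\subsection{The growth of \texorpdfstring{$\Phi$}{Phi}}

Any lower bound for $\Phi(m)$ that tends to infinity would prove Stanley's
conjecture, and we do not obtain one. Pointed trees are determined by their
pointed polynomials~\cite{ADZ2}, so for them the sharpness of our construction
is a more accessible question.

\begin{problem}\label{prob:lower}
Is there a constant $c>0$ such that every $(i,s)$-pair satisfies $s\ge ci^2$?
\end{problem}

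Proposition~\ref{prop:combine}(3) has the shape of the standard recursive
Boolean formula for parity, whose quadratic size is optimal up to a constant by
Khrapchenko's theorem~\cite{Khr}. This analogy suggests a positive answer, but
it does not prove one.

\subsection{Larger parts}

The three loops in Proposition~\ref{prop:three} come from two sources: the
pendant trees supply two and the chain supplies one. The same proof would apply
to the $k$-truncation, given pointed trees $A\not\cong B$ of equal size with
$R_A\equiv R_B$ modulo $(y^{k-1},x_k,x_{k+1},\ldots)$. We have no such pair for
$k\ge4$.

\begin{problem}\label{prob:four}
Does the $4$-truncation distinguish trees? If not, does the $k$-truncation
distinguish them for some fixed $k$?
\end{problem}

\begin{thebibliography}{99}\small

\bibitem{ACSZ} J. Aliste-Prieto, L. Crew, S. Spirkl and J. Zamora,
\emph{A vertex-weighted Tutte symmetric function, and constructing graphs with
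equal chromatic symmetric function}, Electron. J. Combin. 28 (2021), P2.1.

\bibitem{ADZ1} J. Aliste-Prieto, A. de Mier and J. Zamora,
\emph{On trees with the same restricted $U$-polynomial and the
Prouhet--Tarry--Escott problem}, Discrete Math. 340 (2017), 1435--1441.

\bibitem{ADZ2} J. Aliste-Prieto, A. de Mier and J. Zamora,
\emph{On the smallest trees with the same restricted $U$-polynomial and the
rooted $U$-polynomial}, Discrete Math. 344 (2021); arXiv:2002.08186.

\bibitem{BTW} L. J. Billera, H. Thomas and S. van Willigenburg,
\emph{Decomposable compositions, symmetric quasisymmetric functions and
equality of ribbon Schur functions}, Adv. Math. 204 (2006), 204--240.

\bibitem{BJL} A. Bingham, L. Johnston, C. Lawson, R. Orellana, J. Pan and
C. Sato, \emph{The chromatic symmetric function for unicyclic graphs},
preprint, 2025.

\bibitem{GOT} M. Gonzalez, R. Orellana and M. Tomba,
\emph{The chromatic symmetric function in the star-basis}, preprint, 2024.

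\bibitem{HP} F. Harary and E. M. Palmer, \emph{On similar points of a graph},
J. Math. Mech. 15 (1966), 623--630.

\bibitem{HJ} S. Heil and C. Ji, \emph{On an algorithm for comparing the
chromatic symmetric functions of trees}, Australas. J. Combin. 75 (2019),
210--222.

\bibitem{Khr} V. M. Khrapchenko, \emph{Complexity of the realization of a
linear function in the class of $\Pi$-circuits}, Math. Notes 9 (1971), 21--23.

\bibitem{KNSV} A. Kirillov, G. Nenashev, B. Shapiro and A. Vaintrob,
\emph{The loopy polynomial: from Tutte's universal $V$-function to bizonotopal
geometry}, arXiv:2609.07728.

\bibitem{LS} M. Loebl and J.-S. Sereni, \emph{Isomorphism of weighted trees and
Stanley's isomorphism conjecture for caterpillars}, Ann. Inst. Henri
Poincar\'e D 6 (2019), 357--384.

\bibitem{MMW} J. L. Martin, M. Morin and J. D. Wagner,
\emph{On distinguishing trees by their chromatic symmetric functions},
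J. Combin. Theory Ser. A 115 (2008), 237--253.

\bibitem{NW} S. D. Noble and D. J. A. Welsh, \emph{A weighted graph polynomial
from chromatic invariants of knots}, Ann. Inst. Fourier 49 (1999), 1057--1087.

\bibitem{OS} R. Orellana and G. Scott, \emph{Graphs with equal chromatic
symmetric functions}, Discrete Math. 320 (2014), 1--14.

\bibitem{OT} R. Orellana and M. Tomba, \emph{Proper implies improper for the
chromatic symmetric function}, arXiv:2611.18940.

\bibitem{Sch} A. J. Schwenk, \emph{Almost all trees are cospectral}, in New
Directions in the Theory of Graphs, Academic Press, 1973, 275--307.

\bibitem{SST} I. Smith, Z. Smith and P. Tian, \emph{Symmetric chromatic
polynomial of trees}, arXiv:1505.01889.

\bibitem{Sta} R. P. Stanley, \emph{A symmetric function generalization of the
chromatic polynomial of a graph}, Adv. Math. 111 (1995), 166--194.

\bibitem{Sta2} R. P. Stanley, \emph{Graph colorings and related symmetric
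functions: ideas and applications}, Discrete Math. 193 (1998), 267--286.

\bibitem{Zeng} Z. Zeng, \emph{Multiplicity-isolated cores and chromatic
symmetric reconstruction of trees}, arXiv:2608.18179.

\end{thebibliography}

\end{document}
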